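\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Chromatic Cardinalities via Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ben-Moshe, Carmeli, Schlank and Yanovski that, for a $\pi$-finite $p$-space $A$, the cardinality $|A|_{E_{n+1}}$ is a natural number equal to $|LA|_{E_n}$. The argument takes place at a single chromatic height. Iterated wreath products and a linear recurrence reduce the statement to finite $p$-groups, where it follows from the class equation and a classical count. We use no algebraic $K$-theory, no character map, and no part of the Ravenel--Wilson computation.
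\end{abstract}

\section{Introduction}

A finite set can be counted by covering it with another one and dividing by the size of the fibers. Applied to the map $\pt\to BG$, this principle gives the classifying space of a finite group the size $1/|G|$. Applied repeatedly to a $\pi$-finite space $A$, it produces the \emph{homotopy cardinality} of Baez and Dolan \cite{BD},
\[
    |A|_\QQ=\sum_{a\in\pi_0A}w(a),
    \qquad
    w(a):=\prod_{i\ge1}|\pi_i(A,a)|^{(-1)^i}.
\]

Chromatic homotopy theory offers other ways to count. Fix a prime $p$, and let $E_n$ be the Lubin--Tate spectrum of height $n$ over $\overline{\FF}_p$. The ambidexterity theorem of Hopkins and Lurie \cite{HL} makes it possible to integrate $E_n$-cohomology classes over a $\pi$-finite space $A$. The integral of $1$ is the \emph{cardinality} $|A|_{E_n}\in\pi_0E_n$. At height $0$, where the theory is rational, this is $|A|_\QQ$ \cite[Proposition 2.3.4]{Height}. At positive height one can no longer divide by $p$, and the answers change.

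\begin{example}[{\cite[Lemma 5.3.3]{Tele}}]
For $n\ge1$, the Ravenel--Wilson computation \cite{RW} yields
\[
    |B^dC_p|_{E_n}=p^{\binom{n-1}{d}}.
\]
\end{example}

The general pattern is governed by the free loop space $LA=\Map(S^1,A)$. Call a $\pi$-finite space a \emph{$p$-space} if its homotopy groups in positive degrees are $p$-groups. The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Ben-Moshe--Carmeli--Schlank--Yanovski \cite{Card}]\label{main}
For every $\pi$-finite $p$-space $A$ and every $n\ge0$, we have
\[
    |A|_{E_{n+1}}=|LA|_{E_n}\quad\in\quad\NN.
\]
\end{theorem}

We obtain it from the equivalent closed formula:

\begin{theorem}\label{closed}
For every $\pi$-finite $p$-space $A$ and every $n\ge1$, we have
\[
    |A|_{E_n}=|L^nA|_\QQ=|\pi_0L^{n-1}A|.
\]
\end{theorem}

Two proofs are known, and both transport integration from one height to another. The first goes down in height along the transchromatic character map. It rests on Lurie's tempered ambidexterity \cite{Lurie}, and was carried out by Ben-Moshe \cite{BM24} for all $\pi$-finite spaces (see \cite{Rag} for further developments). The second, in \cite{Card}, goes up in height along algebraic $K$-theory. It rests on higher descent \cite{Desc}, redshift for Lubin--Tate spectra \cite{Yuan}, and the chromatic nullstellensatz \cite{Null}. The proof given here uses none of these. It needs only the formal properties of integration and duality, the projective bundle theorem, and the $E_n$-cohomology of finite abelian groups.

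The idea is to count by covers after all, using a cover for which division is possible. Suppose that $A$ is connected and $m$-truncated, with $m\ge2$. Starting from $\pt\to A$ and repeatedly taking the fiberwise wreath product with $C_p$, we reach a map $X\to A$ from an $(m-1)$-truncated space with two properties: its fiber has cardinality prime to $p$, and every map from the $n$-torus to $A$ lifts to $X$. The fiber powers
\[
    X^{(N)}:=X\times_A\dots\times_AX\qquad(N\text{ factors})
\]
are $(m-1)$-truncated for $N\ge1$, whereas $X^{(0)}=A$. By induction on $m$, the sequences $|X^{(N)}|_{E_n}$ and $|L^nX^{(N)}|_\QQ$ agree for $N\ge1$. The two properties of $X$ imply that these sequences satisfy a common linear recurrence which can be run backwards. Hence they also agree for $N=0$.

\begin{example}
Let $n=p=2$ and $A=B^2C_2$. One wreath product gives $X=B(C_2\times C_2)$, and the fiber of $X\to A$ is the classifying space of the dihedral group of order $8$, of cardinality $5$. For $N\ge1$, the finite groupoid $X^{(N)}$ has cardinality $(5^N+3^N)/2$. Setting $N=0$ gives $|B^2C_2|_{E_2}=1$.
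\end{example}

Two ingredients are borrowed. The first is the use of wreath products to lower $p$-adic valuations, and thereby to find a map to $B^mC_p$ from an $(m-1)$-truncated space whose fiber has invertible cardinality. This is the central device in the proof of telescopic ambidexterity by Carmeli, Schlank and Yanovski \cite[\S1.3]{Tele}. There the valuation is controlled by a power operation, and its finiteness comes from \cite{RW}. Here both come from the inductive hypothesis and an elementary count of coverings of tori. The second is the computation of the Euler characteristic of a finite group by Hopkins, Kuhn and Ravenel \cite[Theorem B]{HKR}, whose short proof we include. What we add is the lifting of tori and the recurrence, which turn the first device into a way of computing cardinalities.

Since the dimension of the $K(n)$-local $E_n$-module $A\otimes E_n$ is $|LA|_{E_n}$, we also recover:

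\begin{cor}[{cf.\ \cite[Corollary 4.8.6]{Lurie}}]\label{euler}
For every $\pi$-finite $p$-space $A$ and every $n\ge1$, we have $\dim(A\otimes E_n)=|\pi_0L^nA|$. In particular, $\dim(B^dC_p\otimes E_n)=p^{\binom nd}$.
\end{cor}

It was observed in \cite{Card} that the redshift proof can replace the Ravenel--Wilson computation in the proof of ambidexterity itself (see also \cite{BM25}). The same is true of our argument.

\begin{obs}
Let $m\ge1$. For $m$-truncated spaces, the proof below uses only the $m$-semiadditivity of $K(n)$-local $E_n$-modules. The passage from $m$- to $(m+1)$-semiadditivity in \cite{Tele} uses \cite{RW} only to show that $\dim(B^dC_p\otimes E_n)$ is rational and non-zero for $d\le m$, and Corollary \ref{euler} supplies this. Running the two inductions together therefore proves the $\infty$-semiadditivity of $T(n)$-local spectra with neither the Ravenel--Wilson computation nor algebraic $K$-theory.
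\end{obs}

\section{The Proof}

Fix $n\ge1$, and write
\[
    E:=E_n,\qquad T:=(S^1)^n,\qquad h(A):=|L^nA|_\QQ=|\Map(T,A)|_\QQ.
\]
We say \emph{$m$-finite} for $\pi$-finite and $m$-truncated. Our goal is the equality $|A|_E=h(A)$.

For a map $Z\to Y$ of $\pi$-finite spaces with fibers $Z_y$, the long exact sequence of homotopy groups gives the standard formula
\begin{equation}\label{fubini}
    |Z|_\QQ=\sum_{y\in\pi_0Y}w(y)\,|Z_y|_\QQ.
\end{equation}
The fiber of $LY\to Y$ over $y$ is $\Omega_yY$, of homotopy cardinality $w(y)^{-1}$. Thus $|LY|_\QQ=|\pi_0Y|$ (cf.\ \cite[Proposition 2.15]{Yan}), and so
\begin{equation}\label{integer}
    h(A)=|\pi_0L^{n-1}A|.
\end{equation}
In particular, $h(A)$ is a positive integer whenever $A$ is non-empty. Note also that $h$ is additive under disjoint unions, as $T$ is connected.

The ring $\pi_0E$ is a Noetherian local domain of characteristic $0$ and residue characteristic $p$. We use the following standard facts about $E$.

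\begin{enumerate}
    \item[(a)] Every map $f\colon X\to Y$ of $\pi$-finite spaces has an integration map $\int_f\colon E^0(X)\to E^0(Y)$. These maps are additive, are compatible with composition, base change and disjoint unions, and satisfy the projection formula $\int_f(f^*u\cdot v)=u\cdot\int_fv$ \cite[\S\S2.1, 3.1]{Tele}. We write $\int_X$ when $Y=\pt$, so that $|X|_E=\int_X1$.

    \item[(b)] For $\pi$-finite $A$, the $K(n)$-local $E$-module $A\otimes E$, and hence its dual $E^A$, is dualizable of dimension $|LA|_E$ \cite[Corollary 3.3.10]{Tele}. Dualizable $K(n)$-local $E$-modules are perfect \cite[Proposition 10.11]{Mathew}. In particular, $E^0(A)$ and $E^1(A)$ are finitely generated over $\pi_0E$.

    \item[(c)] For a finite abelian $p$-group $H$, the $E^*$-module $E^*(BH)$ is free on $|H|^n$ generators of even degree. The cohomology of the flag bundle of a rank $d$ complex vector bundle over $Y$ is free over $E^*(Y)$ on $d!$ generators of even degree \cite[\S\S2, 5]{HKR}.
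\end{enumerate}

Put $\chi(Y):=\rk E^0(Y)-\rk E^1(Y)$ whenever these ranks over $\pi_0E$ are finite. The dimension of a perfect $E$-module can be computed after inverting all non-zero elements of $\pi_0E$. The coefficients then form a graded field, so the module becomes a sum of shifts of the unit. Hence (b) gives
\begin{equation}\label{dimension}
    |LA|_E=\chi(A).
\end{equation}

We begin with finite groups.

\begin{lem}[{\cite[Theorem B]{HKR}}]\label{hkr}
For a finite $p$-group $G$, we have $\chi(BG)=|\Hom(\ZZ^{n+1},G)|/|G|$.
\end{lem}

\begin{proof}
Embed $G$ in $U(d)$, and let $M$ be the manifold of complete flags in $\mathbb{C}^d$. It is a finite $G$-CW complex with abelian stabilizers. Let $\sigma$ run over representatives of the orbits of cells. By (c) and the skeletal filtration,
\[
    d!\,\chi(BG)=\chi(M_{hG})=\sum_\sigma(-1)^{\dim\sigma}|G_\sigma|^n.
\]
The orbit of $\sigma$ has $|G|/|G_\sigma|$ cells, each fixed by $|G_\sigma|^{n+1}$ homomorphisms $\varphi\colon\ZZ^{n+1}\to G$. So the right side equals $|G|^{-1}\sum_\varphi e(M^\varphi)$, where $e$ is the ordinary Euler characteristic. The image of $\varphi$ lies in a maximal torus of $U(d)$, which acts on the closed manifold $M^\varphi$ with exactly $d!$ fixed points. Thus $e(M^\varphi)=d!$ for every $\varphi$.
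\end{proof}

\begin{prop}\label{groups}
For a finite $p$-group $G$, we have $|BG|_E=h(BG)$.
\end{prop}

\begin{proof}
The space $L^{n+1}BG$ is the homotopy quotient of $\Hom(\ZZ^{n+1},G)$ by conjugation. By \eqref{dimension} and Lemma \ref{hkr}, we therefore have $|LBG|_E=h(LBG)$. Now $LBG$ is the disjoint union, over the conjugacy classes of $G$, of the classifying spaces of the centralizers. By induction on $|G|$, the non-central classes contribute equally to the two sides. What remains is $|Z(G)|\cdot|BG|_E=|Z(G)|\cdot h(BG)$, and $\pi_0E$ is torsion-free.
\end{proof}

Next we construct the cover. This step does not involve $E$.

\begin{prop}\label{cover}
Let $m\ge2$, and let $A$ be a connected $m$-finite $p$-space. There is a map $f\colon X\to A$, with fiber $F$, such that:
\begin{enumerate}
    \item[(1)] $F$, and $X^{(N)}$ for all $N\ge1$, are $(m-1)$-finite $p$-spaces;
    \item[(2)] every map $T\to A$ lifts to $X$, up to homotopy;
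    \item[(3)] $h(F)$ is prime to $p$.
\end{enumerate}
\end{prop}

\begin{proof}
For a space $X$ over $A$, let $WX:=(X^{(p)})_{hC_p}$, where $C_p$ permutes the factors cyclically. This is again a space over $A$. If $X\to A$ has fiber $F$, then $WX\to A$ has fiber $F\wr C_p:=(F^p)_{hC_p}$. Define
\[
    X_0:=\pt,\qquad X_{k+1}:=WX_k,
\]
and let $F_k$ be the fiber of $X_k\to A$. We show that (1) holds for all $X_k$, that (2) holds for all large $k$, and that (3) holds for infinitely many $k$.

(1) Suppose that $X_k$ is an $(m-1)$-finite $p$-space, as is the case for $k=0$. Then so is $F_k$, by the exact sequences $\pi_{i+1}A\to\pi_iF_k\to\pi_iX_k$. So is $X_k^{(N)}$ for $N\ge1$, since it fibers over $X_k$ with fiber $F_k^{N-1}$. Finally, so is $X_{k+1}$, since it fibers over $BC_p$ with fiber $X_k^{(p)}$, and $m-1\ge1$.

For the other two claims we describe maps into $WX$. Let $Y$ be a space over $A$, and let $Y\to BC_p$ classify a principal bundle $Y'\to Y$. A lift of this map to $WX$, over $A$, is a $C_p$-equivariant map $Y'\to X^{(p)}$ over $A$. As $X^{(p)}$ is coinduced from $X$, this is the same as a map $Y'\to X$ over $A$. In other words, we have a fiber sequence
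\begin{equation}\label{wreath}
    \Map_{/A}(Y',X)\longrightarrow\Map_{/A}(Y,WX)\longrightarrow\Map(Y,BC_p),
\end{equation}
where the fiber is taken over the point $Y'$.

(2) Write $[q]\colon T\to T$ for multiplication by $q$. If $\pi$ is a finite group and $i\ge1$, then every map $T\to K(\pi,i)$ becomes null after precomposition with $[|\pi|]$. For $i=1$ this is seen on fundamental groups, and for $i\ge2$ on $H^i(T;\pi)=\Hom(\Lambda^i\ZZ^n,\pi)$. Let $p^r:=\prod_{i\ge1}|\pi_iA|$, and let $\gamma\colon T\to A$ be any map. Climbing the Postnikov tower of $A$ one stage at a time, we find that $\gamma\circ[p^r]$ is null, that is, it lifts to $X_0$.

By \eqref{wreath}, a map to $A$ lifts to $X_{k+1}$ as soon as its pullback to some principal $C_p$-bundle lifts to $X_k$. Since $[p^r]$ is a composite of $nr$ such bundles, $\gamma$ lifts to $X_{nr}$. Using trivial bundles, it then lifts to $X_k$ for all $k\ge nr$.

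(3) Apply \eqref{wreath} over a point, with $Y=T$ and with $F_k$ in place of $X$. The space $\Map(T,BC_p)$ consists of $p^n$ copies of $BC_p$. The total space of the trivial bundle is $p$ copies of $T$. The total space of each of the other $p^n-1$ bundles is a connected finite covering of $T$, hence again an $n$-torus. Setting $x_k:=h(F_k)$, we get from \eqref{fubini} that
\[
    x_{k+1}=\frac{x_k^p+(p^n-1)x_k}{p}=\frac{x_k}{p}\,\bigl(x_k^{p-1}+p^n-1\bigr).
\]
Each $x_k$ is a positive integer by \eqref{integer}. If $p$ divides $x_k$, then the last factor is prime to $p$, so the $p$-adic valuation of $x_{k+1}$ is one less than that of $x_k$. Hence the valuation is $0$ for infinitely many $k$.
\end{proof}

Such a cover lets us pass from the fiber powers to the base.

\begin{prop}\label{recurrence}
Let $f\colon X\to A$ be a map of $\pi$-finite spaces, with $A$ connected and with fiber $F$. Suppose that $|F|_E$ is invertible and that every map $T\to A$ lifts to $X$. If the equality
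\[
    |X^{(N)}|_E=h(X^{(N)})
\]
holds for all $N\ge1$, then it holds for $N=0$.
\end{prop}

\begin{proof}
Let $g:=\int_f1\in E^0(A)$. By base change and the projection formula, the integral of $1$ along $X^{(N)}\to A$ is $g^N$. Therefore
\begin{equation}\label{momentsE}
    |X^{(N)}|_E=\int_Ag^N\qquad(N\ge0).
\end{equation}
By base change again, $g$ restricts at a point of $A$ to the unit $|F|_E$. Since $A$ is connected, the map $g\colon A\to\Omega^\infty E$ lands in $GL_1E$, so $g$ is invertible. By (b), its inverse is integral over $\pi_0E$. Multiplying a monic equation for $g^{-1}$ by a power of $g$, we obtain a polynomial $Q$ over $\pi_0E$ with $Q(g)=0$ and $Q(0)=1$.

For $\gamma\in\pi_0L^nA$, let $c_\gamma$ be the homotopy cardinality of the fiber of $L^nX\to L^nA$ over $\gamma$. This fiber is non-empty by assumption, so $c_\gamma>0$. As $L^n$ preserves pullbacks, \eqref{fubini} gives
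\begin{equation}\label{momentsh}
    h(X^{(N)})=\sum_\gamma w(\gamma)\,c_\gamma^N\qquad(N\ge0).
\end{equation}

Now consider the polynomial
\[
    P(t):=Q(t)\prod_\gamma\Bigl(1-\frac{t}{c_\gamma}\Bigr)=\sum_{N\ge0}a_Nt^N
\]
over $\QQ\otimes\pi_0E$. It vanishes at $g$ and at every $c_\gamma$, and $a_0=1$. By \eqref{momentsE} and \eqref{momentsh},
\[
    \sum_{N\ge0}a_N\bigl(|X^{(N)}|_E-h(X^{(N)})\bigr)
    =\int_AP(g)-\sum_\gamma w(\gamma)P(c_\gamma)=0.
\]
The terms with $N\ge1$ vanish by hypothesis. So the term with $N=0$ vanishes in $\QQ\otimes\pi_0E$, and hence in $\pi_0E$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorems \ref{main} and \ref{closed}]
We prove that $|A|_E=h(A)$ for all $m$-finite $p$-spaces $A$, by induction on $m\ge1$. Both sides are additive, so we may assume that $A$ is connected. The case $m=1$ is Proposition \ref{groups}. For $m\ge2$, choose $f\colon X\to A$ as in Proposition \ref{cover}. The inductive hypothesis applies to $X^{(N)}$ for $N\ge1$. It also applies to $F$, and shows that $|F|_E=h(F)$ is an integer prime to $p$, hence a unit of $\pi_0E$. Proposition \ref{recurrence} now gives $|A|_E=h(A)$. Together with \eqref{integer}, this proves Theorem \ref{closed}.

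Finally, let $n\ge0$. As $LA$ is again a $\pi$-finite $p$-space, we have
\[
    |A|_{E_{n+1}}=|L^{n+1}A|_\QQ=|L^n(LA)|_\QQ=|LA|_{E_n},
\]
where for $n=0$ the last equality is the identification of rational cardinality with homotopy cardinality. The common value is the natural number $|\pi_0L^nA|$.
\end{proof}

\end{document}
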